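\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools,tikz-cd}
\usepackage[T1]{fontenc}
\usepackage[centering,vscale=0.72,hscale=0.7]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{thmintro}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{defin}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{rem}[equation]{Remark}
\newtheorem{recollection}[equation]{Recollection}
\newtheorem{construction}[equation]{Construction}
\newtheorem{definintro}[thmintro]{Definition}

\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}\newcommand{\cI}{\mathcal I}
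\newcommand{\cJ}{\mathcal J}\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}\newcommand{\cZ}{\mathcal Z}
\newcommand{\St}{\mathrm{St}}\newcommand{\id}{\mathrm{id}}
\newcommand{\ens}{\mathrm{set}}\newcommand{\PS}{\mathrm{PS}}
\newcommand{\Cat}{\mathbf{Cat}}\newcommand{\CAT}{\mathbf{CAT}}
\DeclareMathOperator{\Fun}{Fun}\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Gr}{Gr}\DeclareMathOperator{\Spl}{Split}
\DeclareMathOperator{\cofib}{cofib}\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Level induction for Stokes functors via pairs of posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the level induction theorem of Porta and Teyssier, by showing that graduation is the left adjoint of a restriction functor.
\end{abstract}

\maketitle
\tableofcontents

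\section{Introduction}

Near an irregular singular point, the flat sections of a meromorphic connection can be sorted by their rate of growth, in a way that depends on the direction of approach.
Deligne and Malgrange recorded this information in a Stokes filtered local system \cite{DMR}, and Mochizuki extended the theory to higher dimensions \cite{Moc11}; see also \cite{Sab}.
In order to construct derived moduli of such objects \cite{PT25}, Porta and Teyssier recast them in categorical terms \cite{PT}.

In their setting, the space of directions becomes a small $\infty$-category $\cX$, and the irregular values form a cocartesian fibration in posets $\cI\to\cX$.
This amounts to a functor $x\mapsto\cI_x$ from $\cX$ to posets, and we write $\gamma\colon\cI_x\to\cI_y$ for the transition map of a morphism $\gamma\colon x\to y$.
Let $\cE$ be a presentable $\infty$-category and let $F\colon\cI\to\cE$ be a functor, with restrictions $F_x\colon\cI_x\to\cE$.
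Two conditions are imposed on $F$.

\subsection*{Splitting condition}
Each $F_x$ is \emph{split}, that is, it is the left Kan extension of a family $(V_b)$ indexed by the underlying set $\cI_x^{\ens}$.
Thus $F_x(a)\simeq\bigoplus_{b\le a}V_b$.

\subsection*{Induction condition}
For each $\gamma\colon x\to y$, the map $F_x\to\gamma^*F_y$ exhibits $F_y$ as the left Kan extension $\gamma_!F_x$.

\begin{definintro}[{\cite[Definition 1.1]{PT}}]\label{def:Stokes}
The $\infty$-category $\St_{\cI,\cE}$ of \emph{Stokes functors} is the full subcategory of $\Fun(\cI,\cE)$ defined by these two conditions.
\end{definintro}

Stokes data are traditionally analysed one pole order at a time.
A filtration is recovered from a coarser filtration together with filtrations on the graded pieces of the latter; see \cite[Chapter 9]{Sab} and \cite[Lemma 2.1]{Moc18}.
The passage to a coarser index set is axiomatized as follows.

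\begin{definintro}[{\cite[\S6.1 and \S7.1]{PT}}]
Let $p\colon\cI\to\cJ$ be a morphism of cocartesian fibrations in posets over $\cX$.
It is a \emph{graduation morphism} if the transition maps of $\cJ$ are bijective.
It is a \emph{level morphism} if each $\cI_x\to\cJ_x$ is surjective and satisfies
\begin{equation}\label{eq:level}\tag{L}
p(b)<p(a)\ \Longrightarrow\ b<a .
\end{equation}
\end{definintro}

Put $\cI_p\coloneqq\cJ^{\ens}\times_\cJ\cI$, with projection $\pi\colon\cI_p\to\cJ^{\ens}$.
There are graduation functors $\Gr_p$ and $\Gr\coloneqq\Gr_{\id_\cJ}$, whose definition is recalled in \S\ref{subsec:graduation}.
The purpose of this note is to give a simpler proof of the central result of \cite{PT}.

\begin{thmintro}[{\cite[Theorems 1.3 and 7.2.1]{PT}}; Theorem \ref{thm:level} below]\label{thm:intro}
Let $p\colon\cI\to\cJ$ be a level graduation morphism over $\cX$, and let $\cE$ be presentable and stable.
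Then
\[
\begin{tikzcd}
\St_{\cI,\cE}\arrow{r}{p_!}\arrow{d}[swap]{\Gr_p} & \St_{\cJ,\cE}\arrow{d}{\Gr}\\
\St_{\cI_p,\cE}\arrow{r}{\pi_!} & \St_{\cJ^{\ens},\cE}
\end{tikzcd}
\]
is a pullback square in $\CAT_\infty$.
\end{thmintro}

The proof in \cite{PT} is the only one we know of in this generality, and most of it goes into constructing the square.
There $\Gr_p$ is a cofibre built from restrictions and a Kan extension, and restrictions do not respect the induction condition.
One therefore has to prove in turn that graduation is compatible with base change, with induction and with cocartesian edges \cite[\S\S6.2--6.4]{PT}, using the specialization formalism of \cite[\S3]{PT}.

We replace all of this by one observation.
Consider \emph{pairs} $(\cP,\cZ)$ consisting of a poset and a subset, and functors on $\cP$ that vanish on $\cZ$.
Then $\Gr_p$ is, up to an equivalence, \emph{the left adjoint of restriction along a map of pairs}.
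The square of Theorem \ref{thm:intro} comes from a strictly commutative square of pairs, so its existence and all its compatibilities are formal.
Apart from one small colimit (Lemma \ref{lem:key}), what remains is a check with two cases.
No result of \cite{PT} is used.
The argument also needs less: $p$ need not be surjective, the transition maps of $\cJ$ need only be strictly increasing, and $\cE$ need only be presentable and semiadditive.
In particular, abelian coefficients are covered directly.

Several ingredients are borrowed.
All the definitions are those of \cite{PT}, as is the plan of working fibre by fibre.
Our final check (Proposition \ref{prop:point}) is a shortened form of the one in \cite[\S\S7.1--7.2]{PT}, and it resembles Milnor's patching of modules \cite[\S2]{Mil}.
That the associated graded is a left adjoint is familiar for $\mathbb Z$-indexed filtrations (see \cite{GP}).
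For $\Gr_p$, a relative adjunction is obtained at the end of \cite[\S6.4]{PT}, as a consequence of the compatibilities above; we go in the opposite direction.
Diagrams with prescribed zeros on a poset of arrows are familiar from Waldhausen's $S$-construction, as in \cite[\S1.2.2]{HA}.

A second theorem is singled out in the introduction of \cite{PT}.
It is independent of the first, and we include a short proof of it as well.

\begin{thmintro}[{\cite[Theorem 1.4]{PT}}]\label{thm:compact}
If a cocartesian fibration $\cA\to\cX$ has compact base and compact fibres, then $\cA$ is compact in $\Cat_\infty$.
\end{thmintro}

\medskip
\paragraph*{\textbf{Linear overview}}
Section \ref{sec:exp} extends the exponential construction to pairs.
Section \ref{sec:graduation} identifies graduation with a left adjoint and constructs the square.
Section \ref{sec:level} proves Theorem \ref{thm:intro}, and Appendix \ref{sec:compact} proves Theorem \ref{thm:compact}.

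\section{The exponential construction for pairs}\label{sec:exp}

We fix a small $\infty$-category $\cX$ and a presentable $\infty$-category $\cE$ which is \emph{semiadditive}: it is pointed, and finite coproducts agree with finite products.
Every stable $\infty$-category is semiadditive.
Coproducts are denoted by $\bigoplus$.
We use the same letter for a functor from $\cX$ to posets and for its cocartesian fibration.

\subsection{Exponential fibrations}

We use two standard results.

\begin{recollection}\label{rec:exp}
Let $\cP\to\cX$ be a cocartesian fibration in posets.
There is a cartesian fibration $\exp(\cP)\to\cX$ characterized by
\[
\Fun_{/\cX}(\cK,\exp(\cP))\simeq\Fun(\cK\times_\cX\cP,\cE),
\]
naturally in $\cK\to\cX$, and it classifies $x\mapsto\Fun(\cP_x,\cE)$ with the restrictions $\gamma^*$ as transition functors.
See the dual of \cite[Corollary 3.2.2.12]{HTT}, and \cite[Proposition 7.3]{GHN}.
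In particular, its sections are the functors $\cP\to\cE$, and an edge over $\gamma$ is a map $F\to\gamma^*G$.
Since $\gamma^*$ has a left adjoint, $\exp(\cP)$ is also a cocartesian fibration \cite[Corollary 5.2.2.5]{HTT}, and this edge is cocartesian exactly when $\gamma_!F\to G$ is an equivalence.
It is the fibration denoted $\exp_\cE(\cP/\cX)$ in \cite[\S2.2]{PT}.
\end{recollection}

By the universal property, a transformation between two functors $\cK\to\exp(\cP)$ over $\cX$ has a cofibre, computed pointwise in $\cE$.

\begin{recollection}\label{rec:adjoint}
Let $g\colon\cD\to\cC$ be a functor between cartesian fibrations over $\cX$ which preserves cartesian edges and has a left adjoint on each fibre.
Then $g$ has a left adjoint \emph{relative to $\cX$}, meaning that the adjoint and the unit lie over $\cX$ \cite[Proposition 7.3.2.6]{HA}.
A relative adjunction induces adjunctions on fibres and on sections.
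\end{recollection}

For a morphism $f\colon\cP\to\cP'$ of cocartesian fibrations in posets, this applies to the restriction $f^*\colon\exp(\cP')\to\exp(\cP)$.
Its relative left adjoint $f_!$ is given by left Kan extension, both on fibres and on sections.

\begin{lem}\label{lem:cocartesian}
A left adjoint relative to $\cX$ preserves cocartesian edges.
\end{lem}

\begin{proof}
Let $h\dashv g$ be a relative adjunction.
By the dual of \cite[Proposition 2.4.4.3]{HTT}, an edge $e\colon c\to c'$ over $x\to y$ is cocartesian if and only if
\[
\Map(c',w)\longrightarrow\Map(c,w)\times_{\Map_\cX(x,t)}\Map_\cX(y,t)
\]
is an equivalence for every object $w$, where $t$ is the image of $w$ in $\cX$.
The adjunction identifies this map for $(h(e),w)$ with the same map for $(e,g(w))$.
\end{proof}

\subsection{Pairs}

\begin{defin}
A \emph{pair} is a poset together with a subset, which carries the induced order.
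A morphism of pairs is a map of posets carrying the first subset into the second.
A \emph{pair over $\cX$} is a functor $(\cP,\cZ)$ from $\cX$ to the ordinary category of pairs.
We let $\exp(\cP,\cZ)\subset\exp(\cP)$ be the full subcategory spanned by the functors $\cP_x\to\cE$ that vanish on $\cZ_x$.
\end{defin}

This subcategory is stable under the functors $\gamma^*$ and under colimits in each fibre, and $\exp(\cP,\emptyset)=\exp(\cP)$.
Restriction makes $\exp(\cP,\cZ)$ a contravariant functor of the pair.

\begin{lem}\label{lem:sharp}
Let $f\colon(\cP,\cZ)\to(\cP',\cZ')$ be a morphism of pairs over $\cX$, and let $z\colon\cZ'\to\cP'$ be the inclusion.
Then $f^*\colon\exp(\cP',\cZ')\to\exp(\cP,\cZ)$ has a left adjoint relative to $\cX$, namely
\[
f_\sharp\coloneqq L\circ f_!,\qquad\text{where}\qquad L\coloneqq\cofib(z_!z^*\to\id).
\]
\end{lem}

\begin{proof}
It is enough to show that $\id\to L$ exhibits $L$ as left adjoint to the inclusion of $\exp(\cP',\cZ')$ in $\exp(\cP')$.
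As this subcategory is stable under the $\gamma^*$, we may work in a single fibre.
Since $z$ is fully faithful, we have $z^*z_!\simeq\id$, whence $z^*L\simeq0$.
If $z^*G\simeq0$, then $\Map(z_!z^*F,G)$ is contractible, whence $\Map(LF,G)\simeq\Map(F,G)$.
\end{proof}

\subsection{Split functors and Stokes functors}

\begin{notation}
Let $P$ be a poset, $b\in P$ and $V\in\cE$.
We write $b_!V$ for the left Kan extension of $V$ along $\{b\}\to P$.
Its value at $a$ is $V$ if $b\le a$, and $0$ otherwise.
The split functors are the coproducts of functors of this form, and they span a full subcategory $\Spl(P)\subset\Fun(P,\cE)$.
\end{notation}

The $b_!V$ generate $\Fun(P,\cE)$ under colimits.
Indeed, restriction to $P^{\ens}$ is conservative and preserves colimits, so it is monadic, and every functor is a geometric realization of split ones.

For a map of posets $f$ we have $f_!b_!V\simeq f(b)_!V$, so $f_!$ preserves split functors.
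Hence the split objects of $\exp(\cP)$ span a cocartesian subfibration $\exp^{\PS}(\cP)$, with fibres $\Spl(\cP_x)$.
By Recollection \ref{rec:exp}, Definition \ref{def:Stokes} says precisely that $\St_{\cP,\cE}$ is the $\infty$-category of cocartesian sections of $\exp^{\PS}(\cP)$.
By \cite[Corollary 3.3.3.2]{HTT}, this reads
\begin{equation}\label{eq:limit}
\St_{\cP,\cE}\simeq\lim_{x\in\cX}\Spl(\cP_x).
\end{equation}

\section{Graduation}\label{sec:graduation}

In this section, $p\colon\cI\to\cJ$ is a morphism of cocartesian fibrations in posets over $\cX$, and the transition maps of $\cJ$ are assumed to be strictly increasing.
This holds if $p$ is a graduation morphism.
Condition \eqref{eq:level} is not needed yet.

\subsection{Relative graduation}\label{subsec:graduation}

\begin{construction}
Suppose first that $\cX$ is a point.
Consider the subposets
\[
\cI_\le\coloneqq\{(a,j)\mid p(a)\le j\},\qquad \cI_<\coloneqq\{(a,j)\mid p(a)<j\}
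\]
of $\cI\times\cJ$.
The poset $\cI_p$ has the same elements as $\cI$, and $b\le a$ holds in $\cI_p$ when it holds in $\cI$ and $p(b)=p(a)$.
Let $\iota\colon\cI_p\to\cI$ be the identity on elements, and put
\[
\delta(a)\coloneqq(a,p(a)),\qquad\sigma(a,j)\coloneqq a,\qquad\varepsilon\coloneqq\delta\iota,\qquad q(a,j)\coloneqq(p(a),j).
\]
Applied to $\id_\cJ$, the same construction gives $\cJ_\le$, $\cJ_<$, $\cJ^{\ens}$ and maps $\iota'$, $\delta'$, $\varepsilon'$.
We obtain a commutative diagram of pairs
\begin{equation}\label{eq:pairs}
\begin{tikzcd}
(\cI_p,\emptyset)\arrow{r}{\iota}\arrow{d}{\pi} & (\cI,\emptyset)\arrow{r}{\delta}\arrow{d}{p} & (\cI_\le,\cI_<)\arrow{d}{q}\\
(\cJ^{\ens},\emptyset)\arrow{r}{\iota'} & (\cJ,\emptyset)\arrow{r}{\delta'} & (\cJ_\le,\cJ_<).
\end{tikzcd}
\end{equation}
All these data are functorial, in the ordinary sense, for commutative squares of posets that are strictly increasing on $\cJ$.
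They therefore make sense over any $\cX$.
\end{construction}

\begin{defin}[{\cite[\S\S6.1--6.2]{PT}}]
Let $z\colon\cI_<\to\cI_\le$ be the inclusion.
The \emph{graduation functor} is
\[
\Gr_p\coloneqq\cofib(\varepsilon^*z_!z^*\sigma^*\to\varepsilon^*\sigma^*)\colon\exp(\cI)\longrightarrow\exp(\cI_p).
\]
For $p=\id_\cJ$ it is denoted by $\Gr$.
\end{defin}

In \cite{PT}, the map $\varepsilon$ is called $i_p$ and this functor is called $\mathrm{expGr}_p$.
Since $z_!\dashv z^*$ is a relative adjunction, the functors induced on fibres and on sections are given by the same formula.
They are the functors called $\Gr_p$ there.

\begin{lem}\label{lem:formula}
We have $\delta_!\simeq\sigma^*$.
Consequently $\delta_\sharp\simeq L\sigma^*$ and $\Gr_p\simeq\varepsilon^*\delta_\sharp$.
\end{lem}

\begin{proof}
We have $\sigma\delta=\id$ and $\delta\sigma\le\id$, naturally in $x\in\cX$.
So $\delta$ is left adjoint to $\sigma$ relative to $\cX$, and precomposition gives $\sigma^*\dashv\delta^*$.
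The rest is Lemma \ref{lem:sharp}.
\end{proof}

\subsection{Graduation as a left adjoint}

We write $u_F\colon F\to\delta^*\delta_\sharp F$ for the unit of $\delta_\sharp\dashv\delta^*$.

\begin{lem}\label{lem:key}
Assume that $\cX$ is a point.
Let $a,b\in\cI$ and $F=b_!V$.
If $p(a)=p(b)$, then $u_F(a)$ is an equivalence.
If $p(a)\ne p(b)$, then the target of $u_F(a)$ is zero.
\end{lem}

\begin{proof}
By Lemma \ref{lem:formula} and the pointwise formula for $z_!$, there is a cofibre sequence
\[
\colim_{(c,j)\in\cI_<,\ (c,j)\le\delta(a)}F(c)\longrightarrow F(a)\xrightarrow{\ u_F(a)\ }(\delta^*\delta_\sharp F)(a).
\]
The diagram on the left is constant with value $V$ on the upward closed subset
\[
Q\coloneqq\{(c,j)\mid b\le c\le a,\ p(c)<j\le p(a)\}
\]
and is zero elsewhere.
It is thus left Kan extended from $Q$, and its colimit is $\colim_QV$.

If $p(a)=p(b)$, then $Q$ is empty and $u_F(a)$ is an equivalence.
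If $b\not\le a$, then $Q$ is empty and $F(a)\simeq0$, so the cofibre is zero.
In the remaining case, $b\le a$ and $p(b)<p(a)$.
The inequalities $(c,j)\le(c,p(a))\ge(b,p(a))$ then contract $Q$ to a point.
So the first map is an equivalence, and the cofibre is again zero.
\end{proof}

\begin{prop}\label{prop:equivalence}
The functor $\varepsilon^*\colon\exp(\cI_\le,\cI_<)\to\exp(\cI_p)$ is an equivalence over $\cX$, with inverse $\varepsilon_\sharp\simeq\delta_\sharp\iota_!$.
\end{prop}

\begin{proof}
The unit and counit of $\varepsilon_\sharp\dashv\varepsilon^*$ can be examined on fibres, so let $\cX$ be a point.
Every element of $\cI_\le$ lies in $\cI_<$ or in the image of $\varepsilon$.
Hence $\varepsilon^*$ is conservative, and it suffices to show that the unit
\[
H\longrightarrow\iota^*\iota_!H\longrightarrow\iota^*\delta^*\delta_\sharp\iota_!H
\]
is an equivalence.
All the functors involved preserve colimits, so we may take $H=b_!V$, in which case $\iota_!H$ is the functor $b_!V$ on $\cI$.
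Evaluate at $a$.
If $p(a)=p(b)$, the first map is an equivalence by the definition of $\cI_p$, and the second is one by Lemma \ref{lem:key}.
Otherwise the source is zero by the definition of $\cI_p$, and the target is zero by Lemma \ref{lem:key}.
\end{proof}

\begin{cor}\label{cor:square}
There is a commutative square of functors over $\cX$
\begin{equation}\label{eq:square}
\begin{tikzcd}
\exp(\cI)\arrow{r}{p_!}\arrow{d}[swap]{\Gr_p} & \exp(\cJ)\arrow{d}{\Gr}\\
\exp(\cI_p)\arrow{r}{\pi_!} & \exp(\cJ^{\ens}),
\end{tikzcd}
\end{equation}
equivalent to the square formed by $p_!$, $\delta_\sharp$, $\delta'_\sharp$ and $q_\sharp$.
Its four functors preserve cocartesian edges and split objects.
Moreover $\Gr_p\iota_!\simeq\id$ and $\Gr\iota'_!\simeq\id$.
\end{cor}

\begin{proof}
Apply restriction to \eqref{eq:pairs} and pass to relative left adjoints.
This gives a commutative diagram
\[
\begin{tikzcd}
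\exp(\cI_p)\arrow{r}{\iota_!}\arrow{d}{\pi_!} & \exp(\cI)\arrow{r}{\delta_\sharp}\arrow{d}{p_!} & \exp(\cI_\le,\cI_<)\arrow{d}{q_\sharp}\\
\exp(\cJ^{\ens})\arrow{r}{\iota'_!} & \exp(\cJ)\arrow{r}{\delta'_\sharp} & \exp(\cJ_\le,\cJ_<).
\end{tikzcd}
\]
By Proposition \ref{prop:equivalence} for $p$ and for $\id_\cJ$, the horizontal composites are equivalences, with inverses $\varepsilon^*$ and $\varepsilon'^*$.
Use them to identify the last column with the first.
By Lemma \ref{lem:formula}, this turns $\delta_\sharp$ into $\Gr_p$ and $\delta'_\sharp$ into $\Gr$, and it yields \eqref{eq:square} together with the last assertion.

Cocartesian edges are preserved by Lemma \ref{lem:cocartesian}.
We already know that $p_!$ and $\pi_!$ preserve split objects.
As $\iota$ is bijective on each fibre, every split functor on $\cI_x$ has the form $\iota_!H$ with $H$ split, and its graduation is $H$.
The same applies to $\Gr$.
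\end{proof}

\section{Level structures}\label{sec:level}

\subsection{The case of a point}

\begin{prop}\label{prop:point}
Let $p\colon\cI\to\cJ$ be a map of posets satisfying \eqref{eq:level}.
Then \eqref{eq:square} induces an equivalence
\[
\Phi\colon\Spl(\cI)\longrightarrow\Spl(\cJ)\times_{\Spl(\cJ^{\ens})}\Spl(\cI_p).
\]
\end{prop}

\begin{proof}
\emph{Full faithfulness.}
Let $F_0$ and $F$ be split functors on $\cI$.
We must show that the square of mapping spaces from the images of $F_0$ to the images of $F$ is cartesian.
By Corollary \ref{cor:square} and adjunction, it is obtained by applying $\Map(F_0,-)$ to the square of units
\[
\begin{tikzcd}
F\arrow{r}\arrow{d}[swap]{u_F} & p^*p_!F\arrow{d}{p^*u_{p_!F}}\\
\delta^*\delta_\sharp F\arrow{r} & p^*\delta'^*\delta'_\sharp p_!F.
\end{tikzcd}
\]
Fix $a\in\cI$ and let $S(F)$ be the value of this square at $a$.
It suffices to show that $S(F)$ is cartesian.
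Note that $S$ preserves coproducts.
For $F=b_!V$ we have $p_!F\simeq p(b)_!V$, and Lemma \ref{lem:key}, applied to $p$ and to $\id_\cJ$, leaves two cases.
\begin{enumerate}
\item If $p(b)=p(a)$, both vertical maps of $S(F)$ are equivalences.
\item If $p(b)\ne p(a)$, the bottom row of $S(F)$ is zero.
By \eqref{eq:level}, we have $b\le a$ if and only if $p(b)\le p(a)$.
So both horizontal maps of $S(F)$ are equivalences.
\end{enumerate}
For a general split $F=\bigoplus_bb_!V_b$, group the summands according to these cases.
Then $S(F)$ is the sum of a square with invertible vertical maps and a square with invertible horizontal maps.
Both are cartesian.
Their sum is also their product, so it is cartesian too.

\medskip
\emph{Essential surjectivity.}
An object of the target consists of $G\in\Spl(\cJ)$, $H\in\Spl(\cI_p)$ and an equivalence $\alpha\colon\pi_!H\simeq\Gr G$.
Put $F\coloneqq\iota_!H$, so that $\Gr_pF\simeq H$.
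To identify $\Phi(F)$ with $(G,H,\alpha)$, it remains to lift the composite
\[
\varphi\colon\Gr(p_!F)\simeq\pi_!\Gr_pF\simeq\pi_!H\overset{\alpha}{\simeq}\Gr G
\]
to an equivalence $p_!F\simeq G$.
Both functors are split, say $p_!F\simeq\iota'_!U$ and $G\simeq\iota'_!W$.
Since $\Gr\iota'_!\simeq\id$, the map $\varphi$ corresponds to an equivalence $\psi\colon U\simeq W$, and $\iota'_!\psi$ is the required lift.
\end{proof}

\subsection{Level induction}

The following statement contains Theorem \ref{thm:intro}, as well as its refinement for fibrations in \cite[Theorem 7.2.1]{PT}.

\begin{thm}\label{thm:level}
Let $\cE$ be presentable and semiadditive, and let $p\colon\cI\to\cJ$ be a morphism of cocartesian fibrations in posets over $\cX$.
Assume that the transition maps of $\cJ$ are strictly increasing and that $p$ satisfies \eqref{eq:level} on each fibre.
Then the squares
\[
\begin{tikzcd}
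\exp^{\PS}(\cI)\arrow{r}{p_!}\arrow{d}[swap]{\Gr_p} & \exp^{\PS}(\cJ)\arrow{d}{\Gr}\\
\exp^{\PS}(\cI_p)\arrow{r}{\pi_!} & \exp^{\PS}(\cJ^{\ens})
\end{tikzcd}
\qquad\text{and}\qquad
\begin{tikzcd}
\St_{\cI,\cE}\arrow{r}{p_!}\arrow{d}[swap]{\Gr_p} & \St_{\cJ,\cE}\arrow{d}{\Gr}\\
\St_{\cI_p,\cE}\arrow{r}{\pi_!} & \St_{\cJ^{\ens},\cE}
\end{tikzcd}
\]
are pullbacks, respectively in cocartesian fibrations over $\cX$ and in $\CAT_\infty$.
\end{thm}

\begin{proof}
By Corollary \ref{cor:square}, the first square is a commutative square of cocartesian fibrations.
It straightens to a square in $\Fun(\cX,\CAT_\infty)$, which is a pullback at every $x\in\cX$ by Proposition \ref{prop:point}.
By \eqref{eq:limit}, the second square is the limit over $\cX$ of these pullback squares.
\end{proof}

\begin{rem}
When $\cE$ is stable, the conclusion does not depend on the equivalence $\pi_!\Gr_p\simeq\Gr p_!$ over $\cX$ that makes \eqref{eq:square} commute.
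In particular, it holds for the equivalence of \cite[\S6.3]{PT}.
To see this, we may assume that $\cX$ is a point.
The proof of essential surjectivity works for any choice.
Since split functors are stable under shifts, full faithfulness can be tested on mapping spectra.
The maps induced on these spectra by $\Gr_p$ and $\Gr$ have sections, given by $\iota_!$ and $\iota'_!$.
So the square of mapping spectra is cartesian exactly when, on homotopy groups, $p_!$ maps the kernel of $\Gr_p$ isomorphically onto the kernel of $\Gr$.
This condition does not involve the chosen equivalence.
\end{rem}

\appendix

\section{Compactness of total spaces}\label{sec:compact}

The argument below is the usual induction on cells.
The analogous statement for finite $\infty$-categories is \cite[Remark 6.5.4]{CDH}, and a similar induction over a fixed base appears in \cite[\S2.1]{Vol}.
We use three standard facts.
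\begin{enumerate}
\item[(a)] The compact objects of $\Cat_\infty$ form the smallest full subcategory that contains $\emptyset$, $\Delta^0$ and $\Delta^1$ and is closed under pushouts and retracts (see \cite[\S A.3]{HPT}).
\item[(b)] Base change along a cocartesian fibration preserves colimits \cite[Lemma 2.15]{AF}.
\item[(c)] A cocartesian fibration $\cB\to\Delta^1$ is the mapping cylinder $(\cB_0\times\Delta^1)\sqcup_{\cB_0\times\{1\}}\cB_1$ of its transition functor \cite[\S3.2.2]{HTT}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:compact}]
The functor $-\times\Delta^1$ preserves colimits, and it sends $\Delta^0$ and $\Delta^1$ to finite posets, which are compact.
By (a), it preserves compact objects.

Call an $\infty$-category $\cY$ \emph{good} if $\cY\times_\cX\cA$ is compact for every functor $\cY\to\cX$.
The empty category is good, $\Delta^0$ is good by hypothesis, and $\Delta^1$ is good by (c) and the previous paragraph.
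Good $\infty$-categories are closed under pushouts by (b).
They are also closed under retracts: if $\cY'\to\cY$ has a section, then any functor $\cY\to\cX$ makes $\cY$ a retract of $\cY'$ over $\cX$.
By (a), the compact $\infty$-category $\cX$ is good.
Taking the identity of $\cX$ shows that $\cA$ is compact.
\end{proof}

\end{document}
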